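\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Cen}{Cen}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}

\title{Limits of direct sums of tensors via Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Centroids, direct sums, tensors, divided differences.}
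\subjclass[2020]{Primary 14N07; secondary 15A69}

\begin{document}

\begin{abstract}
Canino, Flavi and Jelisiejew classified the tensors whose centroid contains an element with minimal polynomial of degree $n$, and showed that they are limits of direct sums with $n$ summands. We give a short proof, for all Segre--Veronese formats at once. It rests on Newton's interpolation formula: coinciding nodes give the normal form, distinct nodes give a direct sum, and moving the nodes gives the limit.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper derives three facts about a tensor from a single formula:
\begin{enumerate}
\item a nilpotent element of its centroid puts it in a normal form;
\item conversely, the normal form produces such an element;
\item a concise tensor in normal form is a limit of direct sums.
\end{enumerate}

Throughout, $T$ belongs to $S^{\bfd}V:=S^{d_1}V_1\otimes\cdots\otimes S^{d_e}V_e$, where $\bfd=(d_1,\ldots,d_e)$. Thus $T$ is a polynomial in $e$ groups of variables, homogeneous of degree $d_i$ in the $i$-th group. This covers the \emph{Veronese} format $e=1$ and the \emph{Segre} format $\bfd=(1,\ldots,1)$. The tensor is \emph{concise} if no change of coordinates within the groups removes a variable.

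\subsection{Direct sums}
A \emph{direct sum} is a sum of nonzero tensors in disjoint sets of variables. For polynomials, the limits of direct sums with two summands were described by Mammana (see \cite[Theorem~1.1]{CFJ}), Kleppe \cite{Kle}, and Buczy\'nska, Buczy\'nski, Kleppe and Teitler \cite{BBKT}. Canino, Flavi and Jelisiejew extended the description to every format.

\begin{teo}[{\cite[Theorem~1.2]{CFJ}}; proved in \S\ref{sec:limits}]\label{thm:two}
For a concise $T\in S^{\bfd}V$, the following are equivalent:
\begin{enumerate}
\item $T$ is a direct sum with two summands, or a limit of such sums;
\item $T$ is a direct sum with two summands, or
\begin{equation}\label{eq:two}
T=G(\mathbf y,\mathbf w)+\sum_{i=1}^e\sum_{j=1}^{k_i}x_{i,j}\frac{\partial H(\mathbf y)}{\partial y_{i,j}},
\end{equation}
where each $V_i$ has a basis $x_{i,1},\ldots,x_{i,k_i},y_{i,1},\ldots,y_{i,k_i},w_{i,1},\ldots,w_{i,l_i}$, not all $k_i$ are zero, and $G,H\in S^{\bfd}V$;
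\item the apolar ideal $\Ann(T)$ has a minimal generator of degree $\bfd$.
\end{enumerate}
\end{teo}

\subsection{Centroids and the general case}
The \emph{centroid} $\Cen_T$ consists of the linear operators that can be moved freely between the arguments of the multilinear form of $T$; see \S\ref{ssec:centroids}. For polynomials it is Harrison's centre \cite{Har} and Kleppe's algebra $M_f$ \cite{Kle}. For other formats see \cite{Mya,Wil,BMW,JLP}. Theorem~\ref{thm:two} comes from the case $n=2$ of a classification of tensors with a given element of the centroid. We write the normal form in that classification using generating functions.

\begin{defn}\label{def:normal}
\emph{Block coordinates of height $n$} consist of disjoint finite sets $B_1,\ldots,B_e$ of \emph{blocks}, a size $q_b\geq1$ for each block $b$, the largest size being $n$, and a basis $(x_{b,a}\mid b\in B_i,\ 0\leq a<q_b)$ of each $V_i$. Put
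\[
x_b(z)=x_{b,0}+x_{b,1}z+\cdots+x_{b,q_b-1}z^{q_b-1}.
\]
A sequence $T_1,\ldots,T_n$ of polynomials in variables $y_b$ is \emph{admissible} if each $T_k$ is homogeneous of degree $d_i$ in $(y_b)_{b\in B_i}$ for all $i$, and involves only the $y_b$ with $q_b\geq k$. Let $T_k(x(z))$ be the result of substituting $x_b(z)$ for $y_b$. We say that $T$ has a \emph{normal form of height $n$} if, for some such data,
\begin{equation}\label{eq:normal}
T=\sum_{k=1}^n\,[z^{k-1}]\,T_k(x(z)),
\end{equation}
where $[z^{k-1}]$ extracts the coefficient of $z^{k-1}$.
\end{defn}

Remark~\ref{rem:dictionary} expands \eqref{eq:normal} into the formulas of \cite{CFJ}. The following is the main theorem of that paper, stated for an arbitrary format; see \cite[Proposition~1.8, Theorems~1.10 and~4.2, Proposition~5.1]{CFJ}.

\begin{teo}[proved in \S\S\ref{sec:nilpotent}--\ref{sec:limits}]\label{thm:main}
Let $T\in S^{\bfd}V$ be concise and let $n\geq1$.
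\begin{enumerate}
\item[(a)] $\Cen_T$ contains an element with minimal polynomial $z^n$, that is, a subalgebra isomorphic to $\kk[\varepsilon]/(\varepsilon^n)$, if and only if $T$ has a normal form of height $n$.
\item[(b)] $\Cen_T$ contains an element with minimal polynomial of degree $n$ if and only if $T$ is a direct sum of $s\geq1$ tensors having normal forms of heights $n_1,\ldots,n_s$, with $n_1+\cdots+n_s=n$.
\item[(c)] Under the conditions of \textup{(a)} or \textup{(b)}, $T$ is a limit of direct sums with $n$ summands.
\end{enumerate}
\end{teo}

\begin{example}\label{ex:two}
Let $n=2$. Write $x_b(z)$ as $y_{i,j}+x_{i,j}z$ for the blocks of size two, and as $w_{i,j}$ for those of size one. With $T_1=G$ and $T_2=H$, formula \eqref{eq:normal} is exactly \eqref{eq:two}.
\end{example}

\subsection{The method and earlier proofs}
In \cite{CFJ} the normal form is found by induction on $n$ in the Segre format, its converse is a separate calculation, and both are then transferred to symmetric tensors. The limit requires a further construction. One solves Vandermonde systems, checks that the poles of the resulting family cancel, and proves that its summands use independent variables. For polynomials, the existence of the limit for a nilpotent element is due to Kleppe \cite[Theorem~4.5]{Kle}, who splits off one summand at a time by induction.

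We replace these steps by Proposition~\ref{prop:newton}. It says that if $[z^{k-1}]$ in \eqref{eq:normal} is replaced by the divided difference at nodes $\lambda_1,\ldots,\lambda_k$, then one obtains exactly the tensors whose centroid contains a certain operator with eigenvalues $\lambda_1,\ldots,\lambda_n$. Each direction takes a few lines. Divided differences of polynomials depend polynomially on the nodes, so there are no poles to cancel. For distinct nodes, the eigenspaces of the operator provide the direct sum. The proof uses only the Jordan form and division of polynomials. In particular, it does not use the algebra structure of the whole centroid.

Several ingredients are not new. Lemmas~\ref{lem:apolar} and~\ref{lem:split} are known, and we include their short proofs. The definition of divided differences as coefficients of the Newton form follows de Boor \cite{dB}. Separating the roots of $z^n$ is the classical way to approximate multiplication in $\kk[z]/(z^n)$, cf.\ \cite[Chapter~15]{BCS}, and for a single block our tensors are the evaluation tensors of a quotient of $\kk[z]$, in the terminology of \cite{FOS}. Finally, our degeneration turns out to be the one of \cite{CFJ}; see Remark~\ref{rem:family}. The contribution of this paper is Proposition~\ref{prop:newton} for arbitrary nodes, and the resulting proof.

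\subsection{Application to secant varieties}
Part (c) recovers the criterion for minimal border rank from \cite{CFJ}.

\begin{cor}
Let $T$ be concise, with $\dim V_i=m$ for all $i$. If $\Cen_T$ is generated by one element and has dimension at least $m$, then $[T]$ lies on the $m$-th secant variety of the Segre--Veronese variety.
\end{cor}

Indeed, $T$ is then a limit of direct sums with at least $m$ summands. Each summand uses at least one variable of each $V_i$, so there are exactly $m$ of them and each has rank one.

\section{Preliminary notions}

\subsection{Tensors as multilinear forms}
As in \cite{CFJ}, the field $\kk$ is algebraically closed, of characteristic zero or larger than every $d_i$. The spaces $V_i$ are nonzero and finite-dimensional, and $d_i\geq1$. Put $d=d_1+\cdots+d_e$, $U_i=V_i^\vee$ and $U=U_1\oplus\cdots\oplus U_e$.

We identify $T\in S^{\bfd}V$ with its polarisation $T(u_1,\ldots,u_d)$. This is a $d$-linear form with $d_i$ arguments \emph{of type $i$}, which range over $U_i$. It is \emph{partially symmetric}, that is, symmetric in the arguments of each type. The polynomial is recovered by giving equal values to the arguments of each type.

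For $u\in U_i$, the derivative $u\hook T$ is $d_i$ times the form obtained by inserting $u$ as an argument of type $i$. The tensor $T$ is concise precisely when each map $U_i\ni u\mapsto u\hook T$ is injective. This is an open condition on $T$.

A \emph{direct sum with $s$ summands} is a sum $T^{(1)}+\cdots+T^{(s)}$ of nonzero tensors $T^{(j)}\in S^{\bfd}V^{(j)}$, for some decompositions $V_i=V_i^{(1)}\oplus\cdots\oplus V_i^{(s)}$. A \emph{limit} of such sums is a point of their Zariski closure.

\subsection{Centroids}\label{ssec:centroids}
We regard $r\in\End(U_1)\times\cdots\times\End(U_e)$ as an operator on $U$. For any $T\in S^{\bfd}V$, the \emph{centroid} $\Cen_T$ is the vector space of those $r$ for which the form
\[
T(u_1,\ldots,ru_j,\ldots,u_d)
\]
does not depend on $j$. This common form is again partially symmetric, and we denote it by $r\circ T$. Up to transposing $r$, this is the definition in \cite[(1.4)]{CFJ}.

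Let $r\in\Cen_T$ and $f_1,\ldots,f_d\in\kk[z]$. Moving one factor $r$ at a time gives
\begin{equation}\label{eq:move}
T\bigl(f_1(r)u_1,\ldots,f_d(r)u_d\bigr)=T\bigl((f_1\cdots f_d)(r)u_1,u_2,\ldots,u_d\bigr).
\end{equation}
In particular, every polynomial in $r$ lies in $\Cen_T$. If $T$ is concise, then $r\circ T=0$ forces $r=0$. In that case a polynomial in $r$ which vanishes on one $U_i$ vanishes on $U$, so $r$ has the same minimal polynomial on $U$ and on each $U_i$.

\subsection{Apolarity}
The $\mathbb N^e$-graded ring $\mathcal D=S^\bullet U$ acts on polynomials by differentiation, and $\Ann(T)\subseteq\mathcal D$ is the ideal of operators that kill $T$. The next lemma is \cite[Theorem~2.15]{CFJ}. It is needed only for condition (3) of Theorem~\ref{thm:two}.

\begin{lem}\label{lem:apolar}
If $T$ is concise, then $\Ann(T)$ has exactly $\dim\Cen_T-1$ minimal generators of degree $\bfd$.
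\end{lem}

\begin{proof}
Put $I=\Ann(T)$ and $J=\sum_iU_i\cdot I_{\bfd-\mathbf e_i}$, where $\mathbf e_i$ is the $i$-th unit vector. The number of generators in question is $\dim I_{\bfd}/J$. Differentiation pairs $\mathcal D_{\mathbf c}$ perfectly with $S^{\mathbf c}V$ for $\mathbf c\leq\bfd$. Since $I_{\bfd}^\perp=\kk T$, this number equals $\dim J^\perp-1$.

An operator of degree $\bfd-\mathbf e_i$ kills $T$ if and only if it kills $u\hook T$ for all $u\in U_i$. Hence $I_{\bfd-\mathbf e_i}^\perp=U_i\hook T$, and $G\in J^\perp$ if and only if $U_i\hook G\subseteq U_i\hook T$ for all $i$. By conciseness, this holds if and only if there is a unique $r\in\prod_i\End(U_i)$ with $u\hook G=(ru)\hook T$ for all $i$ and all $u\in U_i$. These equations say that $r\in\Cen_T$ and $G=r\circ T$. So $J^\perp\simeq\Cen_T$.
\end{proof}

\section{Direct sums}

Suppose that $T=\sum_jT^{(j)}$ with $T^{(j)}\in S^{\bfd}V^{(j)}$ and $V_i=\bigoplus_jV_i^{(j)}$. Decomposing the arguments accordingly, we have $T(u_1,\ldots,u_d)=\sum_jT^{(j)}(u_1^{(j)},\ldots,u_d^{(j)})$. Therefore
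\begin{equation}\label{eq:diagonal}
\textstyle\bigoplus_jr^{(j)}\in\Cen_T\quad\Longleftrightarrow\quad r^{(j)}\in\Cen_{T^{(j)}}\text{ for all }j.
\end{equation}
Such decompositions arise from eigenspaces, by a standard argument; see \cite{Har,Kle,Wil} and \cite[\S3]{CFJ}.

\begin{lem}\label{lem:split}
Let $T$ be concise and let $r\in\Cen_T$ have exactly $s$ distinct eigenvalues. Then $T$ is a direct sum with $s$ summands, namely its restrictions to the generalised eigenspaces of $r$.
\end{lem}

\begin{proof}
The projections $\pi_1,\ldots,\pi_s$ onto the generalised eigenspaces are polynomials in $r$, and $\pi_j\pi_l=0$ for $j\neq l$. Write each argument as $u=\sum_j\pi_ju$ and expand. By \eqref{eq:move} the mixed terms vanish, so
\[
T(u_1,\ldots,u_d)=\sum_{j=1}^sT(\pi_ju_1,\ldots,\pi_ju_d).
\]
The $j$-th summand is $\pi_j\circ T$, which is nonzero by conciseness.
\end{proof}

\section{The nilpotent case}\label{sec:nilpotent}

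Fix block coordinates of height $n$ and \emph{nodes} $\lambda=(\lambda_1,\ldots,\lambda_n)\in\kk^n$, not necessarily distinct. Put $p_k=(z-\lambda_1)\cdots(z-\lambda_k)$, with $p_0=1$. The polynomials $p_0,\ldots,p_{n-1}$ form a basis of $\kk[z]/(p_n)$, so every $f\in\kk[z]$ has a unique \emph{Newton expansion}
\begin{equation}\label{eq:newton}
f\equiv\sum_{k=1}^n\Delta_k(f)\,p_{k-1}\pmod{p_n},\qquad\Delta_k(f)\in\kk.
\end{equation}
The linear functionals $\Delta_k$ are the \emph{divided differences}. Reducing \eqref{eq:newton} modulo $p_k$ shows that $\Delta_k(f)$ is the coefficient of $z^{k-1}$ in the remainder of $f$ on division by $p_k$. Hence $\Delta_k$ vanishes on multiples of $p_k$, depends polynomially on $\lambda$, and equals $[z^{k-1}]$ when $\lambda=0$.

Evaluating the $x_b(z)$ at a vector of $U_i$ gives one polynomial of degree less than $q_b$ for each $b\in B_i$. This identifies
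\[
U_i=\bigoplus_{b\in B_i}\kk[z]/(p_{q_b}).
\]
Let $r_\lambda$ be multiplication by $z$, and let $g_b$ be the element $1$ of the summand indexed by $b$. The operator $r_\lambda$ on $U$ has minimal polynomial $p_n$ and depends polynomially on $\lambda$.

\begin{prop}[Newton's formula for tensors]\label{prop:newton}
A tensor $T\in S^{\bfd}V$ satisfies $r_\lambda\in\Cen_T$ if and only if
\begin{equation}\label{eq:key}
T=\sum_{k=1}^n\Delta_k\bigl(T_k(x(z))\bigr)
\end{equation}
for some admissible sequence $T_1,\ldots,T_n$. Here $\Delta_k$ acts on the variable $z$.
\end{prop}

\begin{proof}
We first polarise \eqref{eq:key}. Let $\bfb=(b_1,\ldots,b_d)$ range over the tuples of blocks with $b_j\in B_i$ when the $j$-th argument has type $i$. Write $T_k=\sum_{\bfb}c_k(\bfb)\,y_{b_1}\cdots y_{b_d}$ with $c_k$ partially symmetric. Admissibility means that $c_k(\bfb)=0$ whenever some $q_{b_j}<k$. Put $r=r_\lambda$, write the arguments as $u_j=\sum_bf_{j,b}(r)g_b$ with $\deg f_{j,b}<q_b$, and set $f_{\bfb}=f_{1,b_1}\cdots f_{d,b_d}$. Then \eqref{eq:key} reads
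\begin{equation}\label{eq:polar}
T(u_1,\ldots,u_d)=\sum_{k=1}^n\sum_{\bfb}c_k(\bfb)\,\Delta_k(f_{\bfb}).
\end{equation}

Suppose that $r\in\Cen_T$. By \eqref{eq:move}, and then by \eqref{eq:newton} together with $p_n(r)=0$,
\[
T(u_1,\ldots,u_d)=\sum_{\bfb}T\bigl(f_{\bfb}(r)g_{b_1},g_{b_2},\ldots,g_{b_d}\bigr)
=\sum_{k=1}^n\sum_{\bfb}\Delta_k(f_{\bfb})\,T\bigl(p_{k-1}(r)g_{b_1},g_{b_2},\ldots,g_{b_d}\bigr).
\]
This is \eqref{eq:polar} with $c_k(\bfb)=(p_{k-1}(r)\circ T)(g_{b_1},\ldots,g_{b_d})$, which is partially symmetric. If some $q_{b_j}<k$, then $p_{k-1}(r)g_{b_j}=0$, so moving $p_{k-1}(r)$ to the $j$-th argument gives $c_k(\bfb)=0$.

Conversely, suppose that \eqref{eq:polar} holds. Replacing $u_j$ by $ru_j$ multiplies $f_{\bfb}$ by $z$ modulo $p_{q_{b_j}}$. If $c_k(\bfb)\neq0$, then $p_k$ divides $p_{q_{b_j}}$, so $\Delta_k(f_{\bfb})$ is replaced by $\Delta_k(zf_{\bfb})$. The result does not depend on $j$, so $r\in\Cen_T$.
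\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)} and \textup{(b)}]
By the Jordan form, the elements of $\prod_i\End(U_i)$ with minimal polynomial $z^n$ are exactly the operators $r_0$ attached to block coordinates of height $n$. For $\lambda=0$, formula \eqref{eq:key} is \eqref{eq:normal}. This proves (a), even without conciseness.

Let $r\in\Cen_T$ have minimal polynomial $\prod_{j=1}^s(z-\mu_j)^{n_j}$, with the $\mu_j$ distinct. Split $T$ by Lemma~\ref{lem:split}. On the $j$-th generalised eigenspace, $r-\mu_j$ has minimal polynomial $z^{n_j}$ and lies in the centroid of the summand, by \eqref{eq:diagonal}. By (a), that summand has a normal form of height $n_j$.

Conversely, given such a direct sum, (a) provides $r^{(j)}\in\Cen_{T^{(j)}}$ with minimal polynomial $z^{n_j}$. For distinct scalars $\mu_j$, the operator $\bigoplus_j(\mu_j+r^{(j)})$ lies in $\Cen_T$, and its minimal polynomial has degree $\sum_jn_j$.
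\end{proof}

\begin{rem}\label{rem:dictionary}
To recover the notation of \cite{CFJ}, identify $y_b$ with $x_{b,0}$, let $V_i^{(q,q-1-a)}$ be the span of the $x_{b,a}$ with $b\in B_i$ and $q_b=q$, and let $M_ix_{b,a}=x_{b,a+1}$ for $b\in B_i$ and $a<q_b-1$. The operator $L_i$ of \cite{CFJ} is the transpose of $r_0|_{U_i}$. In the Segre format, multilinearity gives
\[
[z^{k-1}]\,T_k(x(z))=\sum_{\delta_1+\cdots+\delta_e=k-1}(M_1^{\delta_1}\otimes\cdots\otimes M_e^{\delta_e})\,T_k,
\]
as in \cite[Theorem~4.2]{CFJ}. In the Veronese format, put $D_a=\sum_{b:\,q_b>a}x_{b,a}\,\partial/\partial x_{b,0}$ for $a\geq1$. Taylor's formula gives $T_k(x(z))=\exp(zD_1+\cdots+z^{n-1}D_{n-1})\,T_k$, with terms of order greater than $d$ omitted. Hence
\[
[z^{k-1}]\,T_k(x(z))=\sum_{\nu_1+2\nu_2+\cdots+(n-1)\nu_{n-1}=k-1}\frac{D_1^{\nu_1}\cdots D_{n-1}^{\nu_{n-1}}}{\nu_1!\cdots\nu_{n-1}!}\,T_k,
\]
as in \cite[Proposition~1.8]{CFJ}. Our requirement that a block of size $n$ exist, like the requirement on the $k_i$ in Theorem~\ref{thm:two}, is implicit in \cite{CFJ}. Without it, every tensor would have the stated form.
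\end{rem}

\section{Limits of direct sums}\label{sec:limits}

To obtain the limit, we keep the $T_k$ fixed and move the nodes. The following proves Theorem~\ref{thm:main}(c), and also deforms the element of the centroid.

\begin{prop}\label{prop:limit}
Let $T$ be concise and let $r\in\Cen_T$ have minimal polynomial of degree $n$. There are $F_t\in S^{\bfd}V$ and $\rho_t\in\Cen_{F_t}$, polynomial in $t\in\kk$, with $(F_0,\rho_0)=(T,r)$ and the following property. For all but finitely many $t$, the operator $\rho_t$ has $n$ distinct eigenvalues and $F_t$ is a direct sum with $n$ summands.
\end{prop}

\begin{proof}
Fix distinct $\omega_1,\ldots,\omega_n\in\kk$. Suppose first that $r$ has a single eigenvalue $\mu$. In suitable block coordinates $r=\mu+r_0$, and $T$ is given by \eqref{eq:key} with $\lambda=0$. Let $F_t$ be given by \eqref{eq:key} with the same $T_k$ and with $\lambda=(t\omega_1,\ldots,t\omega_n)$, and put $\rho_t=\mu+r_\lambda$. Then $\rho_t\in\Cen_{F_t}$ by Proposition~\ref{prop:newton}.

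In general, let $\prod_j(z-\mu_j)^{n_j}$ be the minimal polynomial of $r$. Split $T$ by Lemma~\ref{lem:split}, apply the above to each summand, and add the results using \eqref{eq:diagonal}. The eigenvalues of $\rho_t$ are the $n$ scalars $\mu_j+t\omega_k$ with $k\leq n_j$. For all but finitely many $t$ these are distinct, and $F_t$ is concise because $F_0$ is. Now apply Lemma~\ref{lem:split} to $F_t$ and $\rho_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
$(1)\Rightarrow(3)$. The centroid of a direct sum with two summands contains the two projections, so it has dimension at least two. The centroid is the kernel of a matrix depending linearly on the tensor, so this condition is closed and holds for $T$. Apply Lemma~\ref{lem:apolar}.

$(3)\Rightarrow(2)$. By Lemma~\ref{lem:apolar} there is a non-scalar $r\in\Cen_T$. If $r$ has several eigenvalues, apply Lemma~\ref{lem:split} and group the summands into two. Otherwise $r$ has minimal polynomial $(z-\mu)^n$ with $n\geq2$, and $(r-\mu)^{n-1}\in\Cen_T$ has minimal polynomial $z^2$. Theorem~\ref{thm:main}(a) and Example~\ref{ex:two} give \eqref{eq:two}.

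$(2)\Rightarrow(1)$. Formula \eqref{eq:two} is a normal form of height two, so Theorem~\ref{thm:main}(c) applies.
\end{proof}

\begin{rem}\label{rem:family}
For distinct nodes, Lagrange interpolation gives $\Delta_k(f)=\sum_{j\leq k}f(\lambda_j)/p_k'(\lambda_j)$. So for nilpotent $r$ and $t\neq0$,
\[
F_t=\sum_{j=1}^n\ \sum_{k=j}^n\frac{T_k(x(t\omega_j))}{p_k'(t\omega_j)}.
\]
This is the family in \cite[Proposition~5.1]{CFJ}. The proof above does not use this expression.
\end{rem}

\begin{example}
Take $e=1$, $d=3$ and three blocks, with $x_b(z)$ equal to $\alpha(z)=\alpha_0+\alpha_1z+\alpha_2z^2$, $\beta(z)=\beta_0+\beta_1z$ and $\gamma$. Let $T_1=\beta^2\gamma$, $T_2=\alpha\beta^2$ and $T_3=\alpha^3$. Formula \eqref{eq:normal} gives the concise cubic
\[
T=\beta_0^2\gamma+\alpha_1\beta_0^2+2\alpha_0\beta_0\beta_1+3\alpha_0^2\alpha_2+3\alpha_0\alpha_1^2.
\]
With the nodes $(t,0,-t)$, formula \eqref{eq:key} becomes, for $t\neq0$,
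\[
F_t=\left(\beta(t)^2\gamma+\frac{\alpha(t)\beta(t)^2}{t}+\frac{\alpha(t)^3}{2t^2}\right)
-\left(\frac{\alpha(0)\beta(0)^2}{t}+\frac{\alpha(0)^3}{t^2}\right)+\frac{\alpha(-t)^3}{2t^2}.
\]
This is a direct sum of cubics in three, two and one variables, and it tends to $T$ as $t\to0$.
\end{example}

\end{document}
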